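\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz-cd,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\mSym}{\mathfrak{m}\mathsf{Sym}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\dd}{/\!\!/}

\title{Inhomogeneous $q$-Whittaker bialgebras from flag varieties}
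\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gunna and Yeliussizov showed that the inhomogeneous $q$-Whittaker functions span a ring $\Gamma^q$, and asked for its structure and its geometric meaning. We answer both questions for every nonzero $q$ in any field. The ring $\Gamma^q$ is a polynomial ring, freely generated by the functions of rectangular shape whose width is at most the multiplicative order of $q$. Each basis element is a polynomial in the rectangles that it contains. As a bialgebra, $\Gamma^q$ is the homology of a union of partial flag varieties. When $q$ is not a root of unity, the Schubert classes are triangular with respect to the defining basis. This also gives a geometric proof that products of basis elements expand finitely.
\end{abstract}

\section{Introduction}

Schur functions are the common limit of three other families of symmetric functions:
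\begin{equation}\label{square}
\begin{tikzcd}
F_\lambda \arrow[r,mapsto]\arrow[d,mapsto] & G_\lambda \arrow[d,mapsto]\\
W_\lambda \arrow[r,mapsto] & s_\lambda
\end{tikzcd}
\end{equation}
The horizontal arrows set $q=0$ and the vertical arrows keep only the terms of lowest degree. Here $W_\lambda$ is the \defn{$q$-Whittaker function}, $G_\lambda$ is the \defn{stable Grothendieck polynomial}, and $F_\lambda$ is the \defn{inhomogeneous $q$-Whittaker function} studied in \cite{GWZ,GY}. Each family in the bottom row is a basis for the polynomial ring $\Sym$ of symmetric functions. The series in the top row have unbounded degree, and their finite linear spans are harder to describe.

Buch \cite{Buch} proved that the $G_\lambda$ span a bialgebra, which has the $K$-theory rings of all Grassmannians as quotients. In \cite[\S9]{Buch} he asked whether this is a polynomial ring, and conjectured that each $G_\lambda$ is a polynomial in the functions $G_R$ for rectangles $R\subseteq\lambda$; see also \cite[\S1.3]{Yel}. The $K$-theoretic Schur $P$- and $Q$-functions span bialgebras as well \cite[Prop.~4.33]{Marberg}.

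Gunna and Yeliussizov \cite{GY} recently proved that the span $\Gamma^q$ of the $F_\lambda$ is closed under multiplication. Among their open problems are the following two. What is the structure of the ring $\Gamma^q$? Does it have a geometric meaning for general $q$? In posing the first, they recall Buch's prediction that when $q=0$ the one-row and one-column functions generate the ring, once $1-G_{(1)}$ is inverted. We know of no later work on either question.

This article answers both for all $q\neq0$. Work over any field $\kk$, and let $N\in\{1,2,\dots,\infty\}$ be the multiplicative order of $q$. We show that there are isomorphisms
\begin{equation}\label{main-eq}
\kk\bigl[F_{(m^i)} : i\geq1,\ 1\leq m\leq N\bigr]\ =\ \Gamma^q\ \cong\ H_*(\cX_{\leq N};\kk).
\end{equation}
The generators on the left are algebraically independent, and each $F_\lambda$ involves only those with $(m^i)\subseteq\lambda$. Thus the $q$-analogue of Buch's rectangle conjecture is true, and the $q$-analogue of his question has a positive answer. On the other hand, rows and columns do not suffice after any localization, unless $q=1$. The space $\cX_{\leq N}$ on the right consists of all flags $V_1\supseteq V_2\supseteq\cdots$ of finite-dimensional subspaces of $\CC^\infty$ with at most $N$ nonzero terms, and the product is induced by direct sum. Our argument degenerates at $q=0$, and we make no claim about the structure of the ring in that case.

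The method comes from Marberg's work \cite{Marberg} on the shifted versions of the $K$-theoretic Hopf algebras of Lam and Pylyavskyy \cite{LP}. There, a family of inhomogeneous series is treated as a pseudobasis of a linearly compact Hopf algebra. Duality and cocommutativity then force its skew functions to have finite expansions. We apply this idea to a deformation of $F_\lambda$ with one parameter for each row. The skew functions of shape $\lambda\dd\lambda$ are group-like, and their divided differences in the parameters turn out to span $\Gamma^q$. These group-like series correspond to the ``strings'' in the spectral theory of the $q$-Boson system \cite{BCPS}. The use of divided differences to pass from fixed points to Schubert classes goes back to \cite{BGG}.

The paper is arranged as follows. Section~\ref{prelim} fixes notation for words, completions, and Schubert polynomials. Section~\ref{review} defines the functions $F_\lambda$ and their deformations, and proves the properties that we need. In particular, we do not assume the ring theorem of \cite{GY}.

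Sections~\ref{grouplike} and \ref{divided} construct a second basis of $\Gamma^q$. Section~\ref{free} deduces the first half of \eqref{main-eq}; see Theorem~\ref{main-thm}. Section~\ref{flags} proves the second half, and matches containment of partitions with a filtration by unions of Schubert varieties; see Theorem~\ref{geom-thm}. Section~\ref{constants} uses this geometry to bound the support of $F_\lambda F_\mu$ for all $q$, and Section~\ref{open} lists some remaining problems.

\section{Preliminaries}\label{prelim}

Throughout, $\kk$ is a field and $q\in\kk$. When $q\neq0$, we write $N$ for its multiplicative order. If $N=\infty$ then the condition $m\leq N$ is vacuous. Let $(x;q)_m=(1-x)(1-qx)\cdots(1-q^{m-1}x)$, and let $\binom{d}{j}_q$ be the Gaussian polynomial evaluated at $q$, which is zero unless $0\leq j\leq d$.

\subsection{Partitions and words}

We identify a partition $\lambda$ with its set of boxes $\{(i,m):1\leq m\leq\lambda_i\}$, and write $\lambda'$ for its transpose. The rectangle $(m^i)$ of \defn{width} $m$ is the smallest partition containing the box $(i,m)$. Sums of partitions are taken row by row.

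A \defn{word} is a sequence $d=(d_1,d_2,\dots)$ of nonnegative integers, almost all zero. Its \defn{type} is the partition obtained by sorting it. Let $s_id$ be the word with $d_i$ and $d_{i+1}$ exchanged. The formula
\[ \lambda(d)_i=d_i+d_{i+1}+d_{i+2}+\cdots \]
defines a bijection $d\mapsto\lambda(d)$ from words to partitions, under which $d_i$ is the number of columns of height $i$.

For $p\geq0$ and $m\geq1$ let $c_{p,m}(d)=|\{r>p: d_r\geq m\}|$. Write $e\preceq d$ if the words $e$ and $d$ have the same type and $c_{p,m}(e)\leq c_{p,m}(d)$ for all $p$ and $m$. This is the Bruhat order on words. Since $\sum_m c_{p,m}(d)=\lambda(d)_{p+1}$, we have
\begin{equation}\label{bruhat}
e\preceq d\quad\Longrightarrow\quad\lambda(e)\subseteq\lambda(d).
\end{equation}

\begin{lemma}\label{lifting}
If $d_i<d_{i+1}$ and $e\preceq s_id$, then $e\preceq d$ and $s_ie\preceq d$.
\end{lemma}

\begin{proof}
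Let $f\in\{e,s_ie\}$, fix $m$, and write $c_p=c_{p,m}$. For $p\neq i$ the statistic $c_p$ is unchanged by $s_i$, so $c_p(f)\leq c_p(d)$. Every word satisfies $c_i\leq\min(c_{i-1},c_{i+1}+1)$, and equality holds for $d$ because $d_i<d_{i+1}$. Hence $c_i(f)\leq c_i(d)$ too.
\end{proof}

\subsection{Completions}

For a commutative ring $R$, let $\mSym_R$ be the ring of all symmetric power series in $x=(x_1,x_2,\dots)$ over $R$, with no bound on degree. This is a linearly compact Hopf algebra in the sense of \cite[\S2.2]{Marberg}. Its coproduct $\Delta$ sends $f(x)$ to $f(x,y)$, where $y$ is a second sequence of variables, and its counit $\epsilon$ takes the constant term.

Call a family $\{f_\lambda\}$ in $\mSym_R$ \defn{triangular} if each $f_\lambda$ is a unit multiple of the monomial symmetric function $m_\lambda$, plus a possibly infinite combination of functions $m_\mu$ with either $|\mu|>|\lambda|$, or $|\mu|=|\lambda|$ and $\mu<\lambda$ in dominance order. Such a family is a \defn{pseudobasis}: every $f\in\mSym_R$ is uniquely a possibly infinite linear combination of the $f_\lambda$. The coefficient of $f_\lambda$ in $f$ is a linear function of finitely many monomial coefficients of $f$. These expansions commute with ring homomorphisms $R\to R'$.

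\subsection{Schubert polynomials}\label{schubert}

The \defn{divided difference} $\partial_i=(1-s_i)/(z_i-z_{i+1})$ acts on polynomials in $z_1,z_2,\dots$, where $s_i$ exchanges $z_i$ and $z_{i+1}$. For a finitely supported permutation $w$ with reduced word $s_{i_1}\cdots s_{i_l}$, the operator $\partial_w=\partial_{i_1}\cdots\partial_{i_l}$ depends only on $w$. We use the following facts about the \defn{Schubert polynomials} $\fS_w$ \cite{Mac}. They form a homogeneous basis of $\ZZ[z_1,z_2,\dots]$ with $\fS_{\mathrm{id}}=1$ and $\deg\fS_w=\ell(w)$. Moreover $\partial_i\fS_w$ is $\fS_{ws_i}$ if $w(i)>w(i+1)$, and is zero otherwise. It follows that the coefficient of $\fS_w$ in a polynomial $f$ is the constant term of $\partial_wf$.

If $d$ is a word of type $\nu$, let $w_d$ be the permutation $w$ such that $d_{w(j)}=\nu_j$ for all $j$, and $w(j)<w(j+1)$ whenever $\nu_j=\nu_{j+1}$. Put $\partial_d=\partial_{w_d}$ and $\fS_d=\fS_{w_d}$. Then $\partial_\nu$ is the identity, and
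\begin{equation}\label{recursion}
\partial_d=\partial_i\,\partial_{s_id}\qquad\text{if }d_i<d_{i+1}.
\end{equation}
Let $\cI_\nu$ be the ring of polynomials over $\kk$ in $z_1,\dots,z_{\ell(\nu)}$ that are invariant under permuting variables $z_j$ with the same value of $\nu_j$. This is the common kernel of the operators $\partial_j$ with $\nu_j=\nu_{j+1}$, including those with $\nu_j=0$. Therefore $\{\fS_d: d\text{ has type }\nu\}$ is a basis of $\cI_\nu$.

\section{Inhomogeneous $q$-Whittaker functions}\label{review}

This section collects the properties of $F_\lambda$ that are used later. Versions of the first two are known, but we need them with extra parameters and over any field, so we include proofs.

\subsection{Branching rules}

Let $a_1,a_2,\dots$ be indeterminates and set $\bA=\kk[a_1^{\pm1},a_2^{\pm1},\dots]$. Define
\[ \varphi_y(j\mid d)=y^j\,(y;q)_{d-j}\binom{d}{j}_q\qquad\text{for }0\leq j\leq d, \]
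and set $\varphi_y(j\mid d)=0$ for all other integers $j$.

\begin{definition}
For partitions $\lambda,\mu$ and a single variable $y$, let
\[ F^a_{\lambda\dd\mu}(y)=\prod_{i\geq1}\varphi_{a_iy}(\lambda_i-\mu_i\mid\lambda_i-\lambda_{i+1}). \]
In $n$ variables, let $F^a_{\lambda\dd\mu}=\delta_{\lambda\mu}$ if $n=0$, and otherwise
\begin{equation}\label{branch}
F^a_{\lambda\dd\mu}(x_1,\dots,x_n)=\sum_\kappa F^a_{\lambda\dd\kappa}(x_n)\,F^a_{\kappa\dd\mu}(x_1,\dots,x_{n-1}).
\end{equation}
Setting $x_n=0$ recovers the polynomial in $n-1$ variables, so there is a limit $F^a_{\lambda\dd\mu}\in\bA[[x]]$. Put $F^a_\lambda=F^a_{\lambda\dd\emptyset}$. We drop the superscript to indicate the specialization $a_1=a_2=\dots=1$.
\end{definition}

The series $F_\lambda$ are the \defn{inhomogeneous $q$-Whittaker functions}. The one-variable weight vanishes unless $\lambda/\mu$ is a horizontal strip, so $F^a_{\lambda\dd\mu}=0$ unless $\mu\subseteq\lambda$. Up to normalization, these weights are the transition probabilities of the geometric $q$-TASEP with rates $a_i$ \cite{BC}.

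\begin{definition}
Let $\Gamma^q$ be the (finite) $\kk$-linear span of all $F_\lambda$. For each partition $\lambda$, let $\Gamma^q_\lambda$ be the span of $\{F_\mu:\mu\subseteq\lambda\}$.
\end{definition}

\subsection{Constant terms}

The symmetry of $F^a_\lambda$ follows from a constant term formula. The argument below is the standard one for $q$-Boson systems \cite{BC,Pov}; see \cite{BW} for a related integral formula. Let
\[ E_n(u)=\prod_{r=1}^n(1-x_ru),\qquad Y_i(u)=\prod_{r=1}^i\frac{1}{1-u/a_r},\qquad \Omega_k=\prod_{1\leq j<l\leq k}\frac{1-u_l/u_j}{1-qu_l/u_j}. \]
We expand $Y_i(u)$ in powers of $u^{-1}$ and $\Omega_k$ in powers of the ratios $u_l/u_j$ with $j<l$. All products below are then Laurent monomials times power series in $u_2/u_1,\dots,u_k/u_{k-1},1/u_k$. Write $\CT$ for the constant term in $u_1,\dots,u_k$.

\begin{proposition}\label{ct}
If $k=\lambda_1$ then
\[ F^a_\lambda(x_1,\dots,x_n)=\CT\Bigl(\Omega_k\prod_{j=1}^kY_{\lambda'_j}(u_j)E_n(u_j)\Bigr). \]
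In particular $F^a_\lambda\in\mSym_\bA$.
\end{proposition}

\begin{proof}
The right side is unchanged if $k$ is increased beyond $\lambda_1$. Indeed, if $\lambda'_k=0$ then only nonnegative powers of $u_k$ occur, and we may set $u_k=0$. When $n=0$ and $\lambda\neq\emptyset$, every term has negative total degree, so the right side is zero. It remains to check that the right side satisfies \eqref{branch}.

Let $n\geq1$ and write $\langle h\rangle=\CT\bigl(\Omega_k\,h\prod_jE_{n-1}(u_j)\bigr)$. If $h$ is symmetric in $u_j$ and $u_{j+1}$, then
\begin{equation}\label{boundary}
\langle(u_j-qu_{j+1})h\rangle=0,
\end{equation}
because $\Omega_k(u_j-qu_{j+1})$ is $u_j-u_{j+1}$ times a series symmetric in these two variables.

Fix $i\geq1$ and set $d=\lambda_i-\lambda_{i+1}$, $A=Y_{i-1}$, $B=Y_i$, and $y=a_ix_n$. We have $uB=a_i(B-A)$, so
\[ (1-x_nu)B=(1-y)B+yA. \]
Read a noncommutative monomial of length $d$ in $A$ and $B$ as a product of these series in the $d$ consecutive variables $u_j$ with $\lambda'_j=i$. Apply \eqref{boundary} with $h$ equal to $B(u_j)B(u_{j+1})$ times any series in the other variables. This shows that inside $\langle\cdot\rangle$ we may use the relation
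\[ AB=qBA+(1-q)BB \]
at any two adjacent positions of such a monomial. By induction $AB^r=q^rB^rA+(1-q^r)B^{r+1}$, and so
\[ \bigl((1-y)B+yA\bigr)B^rA^s=(1-q^ry)B^{r+1}A^s+q^ry\,B^rA^{s+1}. \]
The recurrence $\binom{r+s}{s}_q=\binom{r+s-1}{s}_q+q^r\binom{r+s-1}{s-1}_q$ now gives
\[ \bigl((1-y)B+yA\bigr)^d=\sum_{s=0}^d\varphi_y(s\mid d)\,B^{d-s}A^s. \]
The term $B^{d-s}A^s$ shortens the last $s$ columns of height $i$, which removes $s$ boxes from row $i$. Doing this for every $i$, we obtain
\[ \Bigl\langle\prod_j(1-x_nu_j)Y_{\lambda'_j}(u_j)\Bigr\rangle=\sum_\kappa F^a_{\lambda\dd\kappa}(x_n)\Bigl\langle\prod_jY_{\kappa'_j}(u_j)\Bigr\rangle, \]
which is the required recurrence.
\end{proof}

\begin{lemma}\label{triangular}
The family $\{F^a_\lambda\}$ is triangular in $\mSym_\bA$.
\end{lemma}

\begin{proof}
Iterating \eqref{branch} writes $F^a_\lambda$ as a sum over semistandard tableaux $T$ of shape $\lambda$. The term of $T$ is $a_1^{\lambda_1}a_2^{\lambda_2}\cdots x^T$ times a product of Gaussian polynomials, plus terms of higher degree. The weight of $T$ is dominated by $\lambda$. It equals $\lambda$ for exactly one tableau, whose Gaussian polynomials are all $1$.
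\end{proof}

In particular $\{F_\lambda\}$ is a pseudobasis of $\mSym_\kk$, and $\dim\Gamma^q_\lambda=|\{\mu:\mu\subseteq\lambda\}|$.

\subsection{Coproducts}

The next proof is the cocommutativity argument from \cite[Prop.~4.33]{Marberg}.

\begin{proposition}\label{skew}
Each $F^a_{\lambda\dd\mu}$ is an $\bA$-linear combination of the functions $F^a_\kappa$ with $\kappa\subseteq\lambda$. Consequently $\Gamma^q_\lambda$ is a coalgebra under $\Delta$.
\end{proposition}

\begin{proof}
By \eqref{branch} and the symmetry of $F^a_\lambda$, we have
\[ \sum_{\kappa\subseteq\lambda}F^a_\kappa(x)F^a_{\lambda\dd\kappa}(y)=F^a_\lambda(x,y)=\sum_{\kappa\subseteq\lambda}F^a_{\lambda\dd\kappa}(x)F^a_\kappa(y). \]
Taking the coefficient of $F^a_\kappa(x)$ in the first equality shows that $F^a_{\lambda\dd\kappa}(y)$ is symmetric. Now take the coefficient of $F^a_\mu(y)$ in the outer expressions. On the right we get $F^a_{\lambda\dd\mu}(x)$, and on the left a combination of the $F^a_\kappa(x)$ with $\kappa\subseteq\lambda$.
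\end{proof}

\subsection{Roots of unity}

At a root of unity there is a factorization like the one for Hall--Littlewood functions in \cite{LLT}. Write $x^N=(x_1^N,x_2^N,\dots)$.

\begin{proposition}\label{factor}
If $N<\infty$ then $F_{\lambda+(N^i)}=F_\lambda\cdot F_{(1^i)}(x^N)$ for all $\lambda$ and all $i\geq0$.
\end{proposition}

\begin{proof}
We have $(y;q)_{d+N}=(1-y^N)(y;q)_d$. By the $q$-binomial theorem this implies $\binom{d+N}{j}_q=\binom{d}{j}_q+\binom{d}{j-N}_q$. Hence
\[ \varphi_y(j\mid d+N)=(1-y^N)\,\varphi_y(j\mid d)+y^N\varphi_y(j-N\mid d). \]
We induct on the number $n$ of variables. The cases $n=0$ and $i=0$ are clear. Otherwise, applying the last identity to row $i$ in \eqref{branch} gives
\[ F_{\lambda+(N^i)}(x_1,\dots,x_n)=\sum_\kappa F_{\lambda\dd\kappa}(x_n)\Bigl((1-x_n^N)F_{\kappa+(N^i)}+x_n^NF_{\kappa+(N^{i-1})}\Bigr)(x_1,\dots,x_{n-1}). \]
By induction, this is $F_\lambda(x_1,\dots,x_n)$ times
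\[ (1-x_n^N)F_{(1^i)}(x_1^N,\dots,x_{n-1}^N)+x_n^NF_{(1^{i-1})}(x_1^N,\dots,x_{n-1}^N), \]
which equals $F_{(1^i)}(x_1^N,\dots,x_n^N)$ by \eqref{branch}.
\end{proof}

\section{The bialgebra $\Gamma^q$}\label{main}

We now prove our main results. From here until Section~\ref{constants} we assume that $q\neq0$.

\subsection{Group-like series}\label{grouplike}

\begin{definition}
Let $E(v)=\prod_{j\geq1}(1-x_jv)$. For $m\geq0$ let
\[ T_m(v)=E(v)E(qv)\cdots E(q^{m-1}v)=\prod_{j\geq1}(x_jv;q)_m. \]
For each box $(i,m)$, define $t_{im}\in\mSym_\kk$ by the expansion $T_m(1+z)=\sum_{i\geq1}t_{im}z^{i-1}$.
\end{definition}

The coefficient of each monomial in $x$ in $T_m(v)$ is a polynomial in $v$, so this expansion makes sense. Clearly
\begin{equation}\label{gl}
\Delta(T_m(v))=T_m(v)\otimes T_m(v)\qquad\text{and}\qquad\epsilon(T_m(v))=1.
\end{equation}

\begin{lemma}\label{indep}
The series $t_{im}$ with $i\geq1$ and $1\leq m\leq N$ are algebraically independent over $\kk$.
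\end{lemma}

\begin{proof}
Fix finite integers $M\leq N$ and $n$, and let $K$ be an algebraic closure of $\kk$. Choose any $\theta_1,\dots,\theta_M\in K[z]/(z^n)$ with nonzero constant terms, and put $\theta_0=1$. The points $0,1,q,\dots,q^{M-1}$ are distinct. By the Chinese remainder theorem, there is a polynomial $P\in K[v]$ with $P(0)=1$ and
\[ P\bigl(q^{m-1}(1+z)\bigr)\equiv\theta_m/\theta_{m-1}\pmod{z^n}\qquad\text{for }1\leq m\leq M. \]
Factoring $P$ gives values $x_j\in K$, almost all zero, for which $E=P$. Then $T_m(1+z)\equiv\theta_m\pmod{z^n}$ for all $m\leq M$. Thus the tuple $(t_{im})_{i\leq n,\,m\leq M}$ takes a Zariski dense set of values in $K^{nM}$.
\end{proof}

For a word $d$, let $\bT_d=\prod_{i\geq1}T_{d_i}(a_i)$. Directly from the branching rule,
\begin{equation}\label{diagonal}
\bT_d=F^a_{\lambda\dd\lambda}\qquad\text{for }\lambda=\lambda(d).
\end{equation}

\subsection{Divided differences}\label{divided}

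Set $a_i=1+z_i$, and let the operators $\partial_i$ act on the coefficient of each monomial in $x$.

\begin{definition}
For a word $d$ of type $\nu$, let $D_d=(\partial_d\bT_\nu)|_{z=0}\in\mSym_\kk$.
\end{definition}

\begin{example}\label{D-ex}
Since $\partial_{i-1}\cdots\partial_1z_1^r$ is the complete symmetric polynomial $h_{r-i+1}(z_1,\dots,z_i)$, we have
\[ D_d=t_{im}\qquad\text{when }\lambda(d)=(m^i). \]
The words $(2,1)$ and $(1,2)$ correspond to the partitions $(3,1)$ and $(3,2)$. They give $D_{(2,1)}=t_{12}t_{11}$ and $D_{(1,2)}=t_{22}t_{11}-t_{12}t_{21}$.
\end{example}

We need three properties of these series. Let $\ell=\ell(\nu)$, and note that
\begin{equation}\label{expand}
\bT_\nu=\sum_{\alpha\in\ZZ_{\geq0}^\ell}z^\alpha\prod_{j=1}^\ell t_{\alpha_j+1,\nu_j}.
\end{equation}

\begin{lemma}\label{basis-lem}
Let $0\leq M\leq N$. The series $D_d$, for words $d$ with all letters at most $M$, form a basis of the polynomial ring $\kk[t_{im}:m\leq M]$.
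\end{lemma}

\begin{proof}
Fix a type $\nu$ with $\nu_1\leq M$. Each homogeneous component of $\bT_\nu$ in $z$ lies in $\mSym_\kk\otimes\cI_\nu$, so by Section~\ref{schubert}
\begin{equation}\label{cauchy}
\bT_\nu=\sum_{d\text{ of type }\nu}D_d\,\fS_d(z).
\end{equation}
The orbit sums of monomials form a second homogeneous basis of $\cI_\nu$. By \eqref{expand}, their coefficients in $\bT_\nu$ are the products $\prod_jt_{i_j\nu_j}$, with each monomial in the $t_{im}$ of this form occurring exactly once. In each degree, the two finite lists of coefficients are related by an invertible matrix. The result follows from Lemma~\ref{indep} on letting $\nu$ vary.
\end{proof}

\begin{lemma}\label{variables}
If $d$ has type $\nu$, then $D_d$ is a linear combination of products $\prod_jt_{i_j\nu_j}$ in which every box $(i_j,\nu_j)$ belongs to $\lambda(d)$.
\end{lemma}

\begin{proof}
Fix $r\leq\ell(\nu)$ and let $m=\nu_r$. Let $p$ be the last position with $d_p\geq m$, and let $j$ be the number of letters of $d$ that are at least $m$. Then $r\leq j\leq p$ and $\lambda(d)_p\geq m$. By \eqref{expand}, it is enough to show that $\partial_dz^\alpha$ has no constant term when $\alpha_r\geq p$.

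Sort the first $p$ letters of $d$ by exchanging adjacent letters that increase. The resulting word begins with $\nu_1,\dots,\nu_j$, so we can finish sorting it without moving the first $j$ letters. By \eqref{recursion} we get $\partial_d=\partial'\partial''$, where $\partial'$ is a product of operators $\partial_i$ with $i<p$ and $\partial''$ is a product of operators $\partial_i$ with $i>j$.

The operator $\partial''$ commutes with multiplication by $z_r$, so $z_r^p$ divides $\partial''z^\alpha$. Since $\prod_{s\leq p}(z_r-z_s)=0$, the monomial $z_r^p$ lies in the ideal generated by the elementary symmetric polynomials of positive degree in $z_1,\dots,z_p$. This ideal is stable under $\partial'$, and its elements have no constant term.
\end{proof}

\begin{lemma}\label{support}
For every word $d$ we have $D_d\in\Gamma^q_{\lambda(d)}$.
\end{lemma}

\begin{proof}
Let $\nu$ be the type of $d$, and let $\kk(a)$ be the fraction field of $\bA$. Exchanging $a_i$ and $a_{i+1}$ sends $\bT_e$ to $\bT_{s_ie}$. By induction on $\ell(w_d)$, using \eqref{recursion} and Lemma~\ref{lifting}, the series $\partial_d\bT_\nu$ is therefore a $\kk(a)$-linear combination of the $\bT_e$ with $e\preceq d$. Combining \eqref{bruhat}, \eqref{diagonal}, and Proposition~\ref{skew} gives
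\[ \partial_d\bT_\nu=\sum_{\mu\subseteq\lambda(d)}b_\mu F^a_\mu\qquad\text{for some }b_\mu\in\kk(a). \]
Divided differences preserve polynomials, so the left side lies in $\mSym_\bA$. By Lemma~\ref{triangular} it has an expansion in the $F^a_\mu$ with coefficients in $\bA$. Expansions over $\kk(a)$ are unique, so each $b_\mu$ lies in $\bA$. We may now set every $a_i=1$.
\end{proof}

\begin{lemma}\label{root-lem}
If $N<\infty$ then $t_{iN}\cdot\Gamma^q_\mu\subseteq\Gamma^q_{\mu+(N^i)}$ for all $\mu$ and all $i\geq1$.
\end{lemma}

\begin{proof}
We have $T_N(1+z)=\prod_j\bigl(1-x_j^N(1+z)^N\bigr)$, and $(1+z)^N-1$ is divisible by $z$. Hence $t_{iN}$ is a linear combination of the series $t_{r1}(x^N)$ with $r\leq i$. By Example~\ref{D-ex} and Lemma~\ref{support}, we have $t_{r1}\in\Gamma^q_{(1^r)}$. So $t_{iN}$ is a linear combination of the $F_{(1^s)}(x^N)$ with $0\leq s\leq i$, and Proposition~\ref{factor} applies.
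\end{proof}

\subsection{Free generators}\label{free}

\begin{definition}
Let $\lambda=\lambda(d)$. If $N=\infty$, put $B_\lambda=D_d$. If $N<\infty$, write $d_i=e_i+Nk_i$ with $0\leq e_i<N$, and put $B_\lambda=D_e\prod_it_{iN}^{k_i}$.
\end{definition}

In both cases $B_{(m^i)}=t_{im}$ when $m\leq N$.

\begin{theorem}\label{basis-thm}
For each partition $\lambda$, the set $\{B_\mu:\mu\subseteq\lambda\}$ is a basis of $\Gamma^q_\lambda$. Moreover
\[ \Gamma^q_\lambda\subseteq\kk[t_{im}:(i,m)\in\lambda,\ m\leq N]\qquad\text{and}\qquad\Gamma^q=\kk[t_{im}:m\leq N]. \]
\end{theorem}

\begin{proof}
By Lemmas~\ref{indep} and \ref{basis-lem}, the series $B_\mu$ for all partitions $\mu$ form a basis of $\kk[t_{im}:m\leq N]$. By Lemmas~\ref{support} and \ref{root-lem}, we have $B_\mu\in\Gamma^q_\mu$. Thus $\{B_\mu:\mu\subseteq\lambda\}$ is a linearly independent subset of $\Gamma^q_\lambda$ whose size is the dimension of this space. This proves the first claim, and taking the union over $\lambda$ proves the last.

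By Lemma~\ref{variables}, each $B_\mu$ is a polynomial in the $t_{im}$ with $(i,m)\in\mu$ and $m\leq N$. Here we use that when $N<\infty$, a factor $t_{iN}$ occurs only if $\mu_i\geq N$. This gives the remaining claim.
\end{proof}

We can now prove the first half of \eqref{main-eq}.

\begin{theorem}\label{main-thm}
Suppose $q\neq0$ has multiplicative order $N\leq\infty$. Then $\Gamma^q$ is a polynomial ring over $\kk$, freely generated by the functions $F_R$ for nonempty rectangles $R$ of width at most $N$. Each $F_\lambda$ is a polynomial in the generators $F_R$ with $R\subseteq\lambda$.
\end{theorem}

\begin{proof}
Let $R=(m^i)$ with $m\leq N$. By Theorem~\ref{basis-thm},
\[ F_R=c\,t_{im}+\sum_{\mu\subsetneq R}c_\mu B_\mu\qquad\text{for some }c,c_\mu\in\kk. \]
The sum lies in the span of the $F_\mu$ with $\mu\subsetneq R$, so $c\neq0$. No such $\mu$ contains the corner $(i,m)$, so the sum is a polynomial in the variables $t_{i'm'}$ indexed by the other boxes of $R$.

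The substitution $t_{im}\mapsto F_{(m^i)}$ is therefore triangular with nonzero constants on the diagonal. For each $\lambda$, it is an automorphism of the polynomial ring $\kk[t_{im}:(i,m)\in\lambda,\ m\leq N]$. By Theorem~\ref{basis-thm} this ring contains $F_\lambda$, and the union of these rings is $\Gamma^q$.
\end{proof}

\begin{example}
One has $F_{(1)}=1-t_{11}$, $F_{(1,1)}=1-t_{11}+t_{21}$, and $F_{(2)}=1-(1+q^{-1})t_{11}+q^{-1}t_{12}$. In addition
\[ F_{(1)}^2=F_{(2)}+(1-q)\bigl(F_{(1,1)}-F_{(2,1)}\bigr). \]
By Lemma~\ref{support}, these identities need only be checked in two variables. If $q\neq1$, the last one expresses $F_{(2,1)}$ in terms of rectangles. If $q=1$, it shows that $F_{(2)}$ is not needed as a generator, and $F_{(2,1)}=F_{(1)}F_{(1,1)}$ by Proposition~\ref{factor}.
\end{example}

The $q$-analogue of Buch's prediction about rows and columns fails:

\begin{corollary}
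If $q\notin\{0,1\}$, then $F_{(2,2)}$ is transcendental over the field generated by all of the functions $F_{(n)}$ and $F_{(1^n)}$.
\end{corollary}

\begin{proof}
As $N\geq2$, the function $F_{(2,2)}$ is one of the free generators in Theorem~\ref{main-thm}. The rows and columns are polynomials in the others.
\end{proof}

\begin{corollary}
The ring $\Gamma^q$ is a bialgebra with
\[ \Delta(t_{im})=\sum_{r=1}^it_{rm}\otimes t_{i+1-r,m}\qquad\text{and}\qquad\epsilon(t_{im})=\delta_{i1}. \]
Up to isomorphism it depends only on $\kk$ and $N$. It is not a Hopf algebra, but becomes one after inverting the elements $t_{1m}$ for $m\leq N$.
\end{corollary}

\begin{proof}
The formulas restate \eqref{gl}, and they do not involve $q$. Each $t_{1m}$ is group-like but is not a unit in $\Gamma^q$, so there is no antipode. In the localization, $T_m(1+z)\mapsto T_m(1+z)^{-1}$ defines one.
\end{proof}

\subsection{Flag varieties}\label{flags}

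Let $\CC^\infty$ be the union of the coordinate spaces $\CC^0\subset\CC^1\subset\cdots$. Let $\cX$ be the set of sequences $V=(V_1\supseteq V_2\supseteq\cdots)$ of finite-dimensional subspaces of $\CC^\infty$ that are eventually zero. For each partition $\nu$, the flags with $\dim V_m=\nu'_m$ for all $m$ form a direct limit $\cX^\nu$ of partial flag varieties. We give $\cX=\bigsqcup_\nu\cX^\nu$ the disjoint union topology, and let $\cX_{\leq N}$ be the union of the components with $\nu_1\leq N$. Homology and cohomology have coefficients in $\kk$.

We recall the standard Schubert calculus of these spaces \cite{BGG}, \cite[Ch.~10]{Fulton}. The space $\cX^\nu$ is the disjoint union of the \defn{Schubert cells}
\[ C_d=\bigl\{V\in\cX:\dim V_m/(V_m\cap\CC^p)=c_{p,m}(d)\text{ for all }p,m\bigr\} \]
for words $d$ of type $\nu$. Any closed union of cells has a homology basis given by the classes $[\overline{C_d}]$ of its cells. There is an isomorphism $H^*(\cX^\nu)\cong\cI_\nu$ under which the variables $z_j$ with $\nu_j=m$ are the Chern roots of $(V_m/V_{m+1})^*$. Finally, the basis $\{\fS_d\}$ is dual to $\{[\overline{C_d}]\}$.

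The function
\[ \rho_p(V)=\sum_{m\geq1}\dim V_m/(V_m\cap\CC^p) \]
is lower semicontinuous and takes the value $\lambda(d)_{p+1}$ on $C_d$. Hence
\[ \cX_\lambda=\{V\in\cX:\rho_p(V)\leq\lambda_{p+1}\text{ for all }p\geq0\} \]
is a finite union of Schubert varieties, whose cells are the $C_d$ with $\lambda(d)\subseteq\lambda$. For example, $\cX_{(k^n)}$ consists of all flags in $\CC^n$ with $\sum_m\dim V_m\leq k$.

Any bijection of coordinate bases identifies $\CC^\infty\oplus\CC^\infty$ with $\CC^\infty$, and so defines a direct sum map $\oplus:\cX_{\leq N}\times\cX_{\leq N}\to\cX_{\leq N}$. Give $H_*(\cX_{\leq N})$ the product induced by $\oplus$ and the coproduct induced by the diagonal. The proof below shows that the choice of bijection does not matter.

\begin{theorem}\label{geom-thm}
Suppose $q\neq0$ has multiplicative order $N\leq\infty$. The linear map
\[ \Phi:H_*(\cX_{\leq N})\to\Gamma^q\qquad\text{with}\qquad[\overline{C_d}]\mapsto D_d \]
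is an isomorphism of bialgebras. If $\lambda_1\leq N$, then $\Phi$ restricts to an isomorphism of coalgebras $H_*(\cX_\lambda)\to\Gamma^q_\lambda$.
\end{theorem}

\begin{proof}
The map $\Phi$ is a bijection by Lemma~\ref{basis-lem} and Theorem~\ref{basis-thm}. Let $\theta$ be the cohomology class, with coefficients in $\mSym_\kk$ and components in all degrees, whose restriction to $\cX^\nu$ is $\bT_\nu=\prod_jT_{\nu_j}(1+z_j)$. By \eqref{cauchy} we have $\Phi(h)=\langle h,\theta\rangle$ for all $h$.

The class $\theta$ is the product over $m$ of the multiplicative characteristic classes of the bundles $(V_m/V_{m+1})^*$ associated to the series $T_m(1+z)$. The Whitney formula gives $\oplus^*\theta=\theta\times\theta$, so $\Phi$ preserves products. By \eqref{gl} we have $\theta(x,y)=\theta(x)\cup\theta(y)$ and $\epsilon(\theta)=1$, so $\Phi$ preserves coproducts and counits. It sends the class of the zero flag to $1$.

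If $\lambda_1\leq N$ then $\cX_\lambda\subseteq\cX_{\leq N}$. Lemma~\ref{support} shows that $\Phi$ maps $H_*(\cX_\lambda)$ into $\Gamma^q_\lambda$, and these spaces have the same dimension.
\end{proof}

The dual statement describes the commuting transfer matrices of the underlying particle system.

\begin{corollary}
Suppose $\lambda_1\leq N$, and expand the matrix $[F_{\mu\dd\kappa}(y)]_{\mu,\kappa\subseteq\lambda}$ as $\sum_rM_ry^r$, where $y$ is a single variable. The $\kk$-algebra generated by the matrices $M_r$ is isomorphic to $H^*(\cX_\lambda)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{geom-thm}, the dual of the coalgebra $\Gamma^q_\lambda$ is the algebra $H^*(\cX_\lambda)$. It acts faithfully on $\Gamma^q_\lambda$ by $\zeta\mapsto(\mathrm{id}\otimes\zeta)\circ\Delta$. Let $\zeta_r(f)$ be the coefficient of $y^r$ in $f(y,0,0,\dots)$. Then $\zeta_r$ acts by the matrix $M_r$. The convolution products of the $\zeta_r$ extract the coefficients of all monomials, so they span the dual of $\Gamma^q_\lambda$.
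\end{proof}

\subsection{Structure constants}\label{constants}

Now let $q$ be an indeterminate. The proof of Lemma~\ref{triangular} shows that $\{F_\lambda\}$ is triangular over $\ZZ[q]$. There are therefore unique polynomials $c_{\lambda\mu}^\kappa\in\ZZ[q]$ with
\[ F_\lambda F_\mu=\sum_\kappa c_{\lambda\mu}^\kappa F_\kappa. \]
The finiteness of this sum is the ring theorem of \cite{GY}, and is due to Buch \cite{Buch} at $q=0$. Theorem~\ref{geom-thm} gives a geometric reason for it.

\begin{corollary}\label{weyl}
If $c_{\lambda\mu}^\kappa\neq0$ then $\kappa_{i+j-1}\leq\lambda_i+\mu_j$ for all $i,j\geq1$. In particular $\kappa_1\leq\lambda_1+\mu_1$ and $\ell(\kappa)\leq\ell(\lambda)+\ell(\mu)$, so the sum is finite under every specialization of $q$, including $q=0$.
\end{corollary}

\begin{proof}
Take $\kk=\mathbb{Q}(q)$, so that $N=\infty$. Fix $i$ and $j$, and define $\oplus$ using a bijection of bases that carries $\CC^{i-1}\oplus\CC^{j-1}$ onto $\CC^{i+j-2}$. If $V\in\cX_\lambda$ and $V'\in\cX_\mu$ then
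\[ \rho_{i+j-2}(V\oplus V')=\rho_{i-1}(V)+\rho_{j-1}(V')\leq\lambda_i+\mu_j. \]
So $\oplus$ maps $\cX_\lambda\times\cX_\mu$ into the closed union of the cells $C_d$ with $\lambda(d)_{i+j-1}\leq\lambda_i+\mu_j$. By Theorem~\ref{geom-thm}, the product $F_\lambda F_\mu$ is a linear combination of the corresponding series $D_d$. By Lemma~\ref{support}, each of these involves only functions $F_\kappa$ with $\kappa\subseteq\lambda(d)$.
\end{proof}

\subsection{Open problems}\label{open}

Corollary~\ref{weyl} does not give a combinatorial rule for the polynomials $c_{\lambda\mu}^\kappa$, which is another problem posed in \cite{GY}. In the basis $\{D_d\}$ the structure constants do not depend on $q$, since they come from $H_*(\cX)$. When $q$ is an indeterminate, all of the dependence on $q$ thus lies in the change of basis.

\begin{problem}
Find a combinatorial formula for the expansion of $F_\lambda$ into the series $D_d$, and a geometric description of the class $\Phi^{-1}(F_\lambda)\in H_*(\cX_\lambda)$.
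\end{problem}

The set of generators in Theorem~\ref{main-thm} changes at every root of unity. At $q=0$ all of the series $T_m$ with $m\geq1$ coincide, and Lemma~\ref{indep} fails.

\begin{problem}
Find generators and relations for the ring $\bigoplus_\lambda\ZZ[q]F_\lambda$.
\end{problem}

\end{document}
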